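# The Price of Retroactivity for Private Medians and Ranks

Claude

*Autonomous unpublished manuscript*

## Abstract

A retroactive algorithm answers questions about a changing dataset so that its answers reflect only the records that are currently present. We determine what this form of unlearning costs under differential privacy for several basic tasks on streams of $T$ insertions and deletions. The median of $T$-bit integers can be tracked privately with polylogarithmic rank error, but the optimal retroactive error is $\tilde\Theta(T^{1/3})$. We prove the same gap for a real-valued statistic of sensitivity one. For reporting the ranks of popular queries, the gap grows to polylogarithmic versus $\tilde\Theta(\sqrt T)$. Finally, the worst-case retroactive error for statistics of sensitivity one is $\tilde\Theta(\sqrt T)$, whereas privacy alone permits $\tilde O(T^{1/3})$.

## 1 Introduction

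Most sensitive datasets change over time, and their statistics must be published again and again. Differential privacy under continual observation [9, 6] protects each record against someone who sees all of these releases. Many algorithms in this model depend on their memory. They reuse old answers, and they keep track of what has already been revealed.

A person who deletes a record, however, may expect it to have no further influence. Kaplan, Kohen, Mansour, Nissim and Stemmer [15] formalize this expectation as *retroactivity*, and propose private retroactive algorithms as a model for machine unlearning. Since retroactivity restricts the use of memory, it may cost accuracy.

Cohen, Dick, Kaplan, Kohen, Kulesza, Nissim and Stemmer [7] recently showed that it does. They construct a function, CappedCount, that can be tracked privately for $T$ rounds with polylogarithmic error, but only with polynomial error by a private retroactive algorithm. The gap for that function is at most $\tilde O(T^{1/4})$ (Remark 16). This leaves two questions. Does retroactivity have a price for standard statistics? And how high can the price be?

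In this paper, we show that the median already has a price of $T^{1/3}$, and that a simple ranking task has a price of $\sqrt T$. For each task we give a retroactive algorithm and a lower bound that match up to logarithmic factors.

### 1.1 Our Results and Techniques

We study four tasks. In this overview, $\epsilon$ is constant and $\delta$ is a small inverse polynomial in $T$.

1. **Medians.** The records are $b$-bit integers, and error is measured in rank. Privacy alone allows error $\mathrm{polylog}(b,T)$. A retroactive algorithm needs error $\Omega(\min\{\sqrt b,T^{1/3}\})$, and we give one with error $\tilde O(T^{1/3})$.

2. **Popular queries.** Each record is a *point* or a *query*, with a value in $\mathbb N$. Let $r(q)$ be the number of points that are at most $q$, and let $c(q)$ be the multiplicity of the query $q$. The task $\mathrm{Rank}_\kappa$ is to estimate $r(q)$ for every $q$ with $c(q)\ge\kappa$. Once $\kappa$ exceeds a polylogarithm, privacy alone allows polylogarithmic error, while the optimal retroactive error is $\tilde\Theta(\sqrt{T/\kappa})$.

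3. **A real-valued statistic.** The function $\mathrm{CappedRank}(D)=\max_q\min\{c(q),r(q)\}$ has sensitivity one. It has polylogarithmic private error and retroactive error $\tilde\Theta(T^{1/3})$, already for $T$-bit values.

4. **Arbitrary statistics.** Every statistic of sensitivity one has private error $\tilde O(T^{1/3})$ [14]. We exhibit one, on $O(\log T)$-bit records, whose retroactive error is $\Omega(\sqrt T)$. So in the worst case, a retroactive algorithm cannot beat adding independent noise in each round.

| Task | Private | Private and retroactive |
|---|---|---|
| Median, $b=T$ | polylog (Corollary 9) | $\tilde\Theta(T^{1/3})$ (Theorems 11, 18) |
| $\mathrm{Rank}_\kappa$ | polylog (Theorem 13) | $\tilde\Theta(\sqrt{T/\kappa})$ (Theorems 13, 19) |
| CappedRank | polylog (Corollary 14) | $\tilde\Theta(T^{1/3})$ (Corollary 14, Theorem 18) |
| Worst statistic of sensitivity one | $\tilde O(T^{1/3})$ | $\tilde\Theta(\sqrt T)$ (Theorems 15, 21) |

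*Table 1: Error over $T$ rounds.*

Our lower bounds share one idea. An accurate answer must respond to a typical record. A retroactive algorithm cannot tell from the current dataset which record has been probed before, so it responds again in every probe. We probe one record many times, in a pattern that is unpredictable without that record, and add up the responses.

For the retroactive algorithms, the noise must be fixed in advance. We attach noise to a huge family of counters and show that only a few of them can ever affect the output.

Two limitations should be noted. Our lower bound for $\mathrm{Rank}_\kappa$ uses Ramsey's theorem, so it needs a very large domain. Also, among real-valued statistics, we only place the largest possible gap between $T^{1/3}$ and $\sqrt T$ (Section 7).

### 1.2 Related Work

The closest works are [15] and [7]. Besides introducing the model, [15] shows that instance-adaptive guarantees for counting distinct elements are incompatible with retroactivity. Earlier, Dwork, Naor and Vadhan [11] showed that stateless private mechanisms answer far fewer counting queries than stateful ones. Our lower bounds are in the same spirit.

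Our non-retroactive algorithms are assembled from known ideas. The static rank mechanism is a variant of the adaptive threshold mechanism of Bun, Steinke and Ullman [4]. We make it dynamic with the tree technique of [9, 6]; see also Qiu and Yi [17]. We include proofs so that the separations are self-contained. Our retroactive algorithms borrow the thresholded histogram of Korolova et al. [16], and the use of common prefixes to find interior points from [2, 3].

Our attacks combine the hybrid argument of traitor tracing [10] with a correlation score, as in fingerprinting attacks [5, 13]. The use of Ramsey's theorem to make an algorithm depend only on order is due to Alon, Livni, Malliaris and Moran [1].

## 2 Differential Privacy Preliminaries

Throughout, $0<\epsilon<1$ and $0<\delta,\beta<1/2$. The notation $\tilde O$ hides factors polylogarithmic in $T$, $1/\delta$, $1/\beta$ and the word length $b$, when there is one.

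A *stream* consists of $T$ updates, fixed in advance. Each update inserts a record, deletes a record that is present, or does nothing ($\bot$). Let $D_t$ be the multiset of records present after update $t$. An algorithm outputs an answer $a_t$ after seeing the first $t$ updates.

A stream $U'$ is a *neighbor* of $U$ if it is obtained by replacing with $\bot$ either one update, or one insertion and a later deletion of the same record. Our lower bounds only replace a single insertion.

**Definition 1** ([8, 9]). An algorithm is *$(\epsilon,\delta)$-private* if, for all neighboring streams in either order and all events $E$,
$$\Pr_U[(a_1,\dots,a_T)\in E]\le e^\epsilon\Pr_{U'}[(a_1,\dots,a_T)\in E]+\delta .$$

We work with a strong and a weak form of retroactivity.

**Definition 2.** An algorithm is *stateless* if $a_t$ is a function of $t$, $D_t$ and a random string drawn in advance. It is *weakly retroactive* if the distribution of each single answer $a_t$ depends only on $t$ and $D_t$.

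Stateless algorithms are retroactive. Retroactive algorithms are weakly retroactive (cf. [15, Lemma 6.2]). Our retroactive algorithms will be stateless, and our lower bounds assume only weak retroactivity.

An algorithm has *error $\alpha$* if, on every stream, all answers are $\alpha$-accurate with probability at least $1-\beta$. It has *per-round error $\alpha$* if, on every stream, each answer is $\alpha$-accurate with probability at least $2/3$. An *$\alpha$-median* of $D$ is a value with at most $|D|/2+\alpha$ points strictly on each side.

For algorithms, we assume that $T$ is a power of two and write $h=1+\log_2T$. Every prefix $[t]$ is a disjoint union of a set $\mathrm{dec}(t)$ of at most $h$ dyadic intervals. *Tree noise* is the sequence $Z(t)=\sum_{B\in\mathrm{dec}(t)}\xi_B$, for independent and identically distributed $\xi_B$.

**Lemma 3** ([9, 6]). Consider $m$ sequences $v(t)$ with $v(0)=0$. Suppose that on neighboring inputs, the increments of each sequence change by at most $a$ in total absolute value. Add independent tree noise to each sequence.

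- With $\xi_B\sim\mathrm{Lap}(amh/\epsilon)$, the result is $\epsilon$-private.
- With Gaussian $\xi_B$ of variance $2a^2mh\ln(1.25/\delta)/\epsilon^2$, the result is $(\epsilon,\delta)$-private.

*Proof.* The result is a function of the noisy sums of increments over dyadic intervals. These sums have $\ell_1$ sensitivity at most $amh$ and $\ell_2$ sensitivity at most $a\sqrt{mh}$. Apply the Laplace or the Gaussian mechanism [12]. ∎

**Theorem 4** (Sparse vector [12]; concurrent composition [18]). Fix $\theta$ and draw $\rho\sim\mathrm{Lap}(2/\epsilon)$. For adaptively chosen queries $f_i$ of sensitivity one, draw $\nu_i\sim\mathrm{Lap}(4/\epsilon)$, report whether $f_i+\nu_i\le\theta+\rho$, and halt at the first "yes". This mechanism is $\epsilon$-private. Moreover, if independent $\epsilon_i$-private interactive mechanisms are queried in any adaptive interleaving, the interaction is $(\sum_i\epsilon_i)$-private.

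The next lemma is immediate from Definition 1. It lets us analyze an idealized algorithm that is tailored to one pair of neighbors.

**Lemma 5.** Suppose that on each of two inputs, an algorithm can be coupled to agree with a second algorithm except with probability $\gamma$. If the second satisfies the $(\epsilon,\delta')$-privacy inequalities for this pair, then the first satisfies the $(\epsilon,\delta'+4\gamma)$ inequalities.

## 3 Ranks and Medians Without Retroactivity

### 3.1 Ranks in a Fixed Dataset

Let $S$ be a multiset of at most $T$ points, with rank function $r$. We want to answer $K$ adaptive rank queries. The idea is to compare $r(q)$ with a ladder of noisy levels. When a query comes close to a level, that query replaces the level from then on.

> **Algorithm 1: Static ranks**, with parameters $\epsilon_0,\gamma\in(0,1)$.
>
> Let $\theta=48h^2\epsilon_0^{-1}\ln(4TK/\gamma)$ and $\tau=8\theta$. Draw tree noise $Z$ with $\xi_B\sim\mathrm{Lap}(3h/\epsilon_0)$. For $j\in[T]$, let $m_j=j\tau+Z(j)$, draw $\rho_j\sim\mathrm{Lap}(6/\epsilon_0)$, and declare level $j$ *open*.
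>
> On query $q$, do the following for each level $j$.
> 1. If $j$ is open, draw $\nu\sim\mathrm{Lap}(12/\epsilon_0)$. If $|r(q)-m_j|+\nu\le\theta+\rho_j$, close $j$ and set $p_j=q$.
> 2. If $j$ is open, it votes yes when $r(q)>m_j$. If it is closed, it votes yes when $q\ge p_j$.
>
> Answer $\tau$ times the number of yes votes.

Call the noise *good* if every $|\xi_B|\le\theta/h$ and every $|\rho_j|,|\nu|\le\theta/4$. There are at most $4TK$ noise variables, so the noise is good with probability at least $1-\gamma$. With good noise, we have $|m_j-j\tau|\le\theta$. An open level then closes if $|r(q)-m_j|\le\theta/2$, and stays open if $|r(q)-m_j|>3\theta/2$.

**Lemma 6.** With good noise, every answer is within $11\theta$ of $r(q)$.

*Proof.* A closed level has $|r(p_j)-j\tau|\le 5\theta/2$, and $r$ is monotone. So, whether open or closed, level $j$ votes yes if $j\tau<r(q)-3\theta$ and votes no if $j\tau>r(q)+3\theta$. The error is therefore at most $\tau+3\theta$. ∎

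**Lemma 7.** Fix $S_0$ and $S_1=S_0+\{x\}$. There is an interactive mechanism that is $\epsilon_0$-private with respect to an input bit $e$, uses the same noise as Algorithm 1, and agrees with Algorithm 1 on $S_e$ whenever the noise is good.

*Proof.* Let $r_e$ be the rank function of $S_e$, and let $p=r_0(x)$. For $q<x$ we have $r_1(q)=r_0(q)\le p$. For $q\ge x$ we have $r_1(q)-1=r_0(q)\ge p$. Call level $j$ *low* if $j\tau<p-4\theta$, *high* if $j\tau>p+4\theta$, and *near* otherwise. At most two levels are near.

The new mechanism first computes $m'_j=m_j-e\cdot\mathbf 1[j\text{ is high}]$. It then runs Algorithm 1 with $r_0$ and $m'$ in place of $r$ and $m$, except that near levels use $r_e$ in Step 1.

The high levels form a suffix, so releasing $m'$ is $\epsilon_0/3$-private by Lemma 3. Given $m'$, the bit $e$ enters only through at most two sparse vector instances, each $\epsilon_0/3$-private. Theorem 4 now gives $\epsilon_0$-privacy.

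For $e=0$ the two mechanisms are identical. For $e=1$ and good noise, consider an open level $j$.

- *Low.* If $q<x$, the two computations coincide. If $q\ge x$, both differences $r_1(q)-m_j$ and $r_0(q)-m'_j$ exceed $3\theta$. The level stays open and votes yes in both.
- *High.* If $q\ge x$, the two differences are equal. If $q<x$, both are below $-2\theta$. The level stays open and votes no in both.
- *Near.* Step 1 is the same in both. If the level stays open, then $|r_1(q)-m_j|>\theta/2>1$, so $r_0(q)-m_j$ has the same sign.

By induction the pivots $p_j$ agree, so the closed levels also vote alike. ∎

### 3.2 Ranks in a Changing Dataset

**Theorem 8.** There is an $(\epsilon,\delta)$-private algorithm that processes a stream of points and answers $K$ adaptive rank queries about the current dataset with error $O(h^4\log(TK/\beta\delta)/\epsilon)$.

*Proof.* When a dyadic time interval $B$ ends, start one instance of Algorithm 1 on the points inserted during $B$, and another on the points deleted during $B$. Use $\epsilon_0=\epsilon/2h$ and $\gamma=\min\{\beta,\delta\}/16T$. To answer a query at time $t$, sum the differences of the two instances' answers over $B\in\mathrm{dec}(t)$.

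There are fewer than $4T$ instances, so all noise is good except with probability $\min\{\beta,\delta\}/4$. Accuracy then follows from Lemma 6.

Neighboring streams change the inputs of at most $2h$ instances, each by one point. Replace these instances by the mechanisms of Lemma 7. The result is $\epsilon$-private by Theorem 4, and Lemma 5 finishes the proof. ∎

**Corollary 9.** A median of $b$-bit integers can be tracked with $(\epsilon,\delta)$-privacy and error $\tilde O(1/\epsilon)$.

*Proof.* Use Theorem 8 with $K=(b+1)T$, and let $\alpha$ be its error. In each round, let $\hat n$ be the estimated rank of $2^b-1$. Binary search finds a value $y$ with two properties:

- $y=0$, or the estimated rank of $y-1$ is below $\hat n/2$;
- $y=2^b-1$, or the estimated rank of $y$ is at least $\hat n/2$.

Such a $y$ is a $3\alpha/2$-median. ∎

## 4 Retroactive Medians

The algorithm above remembers its pivots and its deleted points. To do without them, we look for a family of certificates for the median in which only a few are strong at any time.

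### 4.1 Witnesses

Let $\ell=1+\lfloor\log_2b\rfloor$. Fix a parameter $\theta\ge1$, and let $\lambda=2\ell\theta$. For a *cut* $z\in\{0,\dots,2^b\}$, define
$$C(z)=\#\{x\in D:x<z\}-|D|/2 ,$$
and let $\psi(z)$ be $C(z)$ clipped to $[-\lambda,\lambda]$. The *mass* of an interval $[z,z')$ is $\psi(z')-\psi(z)$. Mass is nonnegative and additive, and the total mass is $\min\{|D|,2\lambda\}$. Informally, it counts only the $2\lambda$ middle points.

View the nodes of the binary trie on $b$-bit integers as intervals. A *block* is a dyadic interval $\{d_1+1,\dots,d_2\}\subseteq[b]$ of depths. Blocks have at most $\ell$ different lengths. A *witness* is a triple $(I,y,J)$ of one of the following forms.

- For each leaf $y$, the triple $(\{y\},y,\{y\})$.
- For each block $\{d_1+1,\dots,d_2\}$ and each node $v$ of depth $d_2$, the triples $(v^-,\min v,v)$ and $(v,\max v,v^+)$. Here $v^-$ and $v^+$ are the parts of the depth-$d_1$ ancestor of $v$ that lie to the left and to the right of $v$.

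The *score* of a witness is the smaller of the masses of $I$ and $J$. It depends on $C$ at no more than three cuts. One update changes each $C(z)$ by at most $1/2$, so it changes each score by at most $1$.

**Lemma 10.** For every dataset $D$:

1. If $(I,y,J)$ has positive score, then $y$ is a $\lambda$-median.
2. If $|D|\ge2\lambda$, then some witness has score at least $\theta$.
3. At most $A=272\ell^3$ witnesses have score at least $\theta/4$.

*Proof.* (1) All values in $I$ are at most $y$, so positive mass gives $C(y+1)>-\lambda$. All values in $J$ are at least $y$, so positive mass gives $C(y)<\lambda$. Hence fewer than $|D|/2+\lambda$ points lie strictly on each side of $y$.

(2) Walk from the root to a leaf, always entering the child of larger mass. If the leaf has mass greater than $\lambda$, its witness suffices. Otherwise, let $d$ be the first depth at which the mass is at most $\lambda$. All nodes of the walk up to depth $d$ have mass greater than $\lambda/2\ge\theta$, and the mass has dropped by at least $\lambda$ since the root.

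The set $[d]$ is a union of at most $\ell$ blocks, so the mass drops by at least $2\theta$ across one of them. For the node $v$ at the end of that block, $v^-$ or $v^+$ has mass at least $\theta$.

(3) Call an interval *heavy* if its mass is at least $\theta/4$. The total mass is at most $4\ell\theta$, so a disjoint family contains at most $16\ell$ heavy intervals. In particular, there are at most $16\ell$ heavy leaves, and all heavy nodes lie on at most $16\ell$ paths from the root.

Fix one such path and one block length. The corresponding intervals $v^-$ and $v^+$ are pairwise disjoint, so at most $16\ell$ of them are heavy. In total there are at most $16\ell+16\ell\cdot\ell\cdot16\ell\le A$ witnesses of score at least $\theta/4$. ∎

### 4.2 Achieving Retroactive Privacy

> **Algorithm 2: Stateless median.**
>
> Let $m=24AT/\theta$. For each cut $z$, draw independent Gaussian tree noise $W_z$, with $\xi_B$ of variance $\sigma^2=2mh\ln(2.5/\delta)/\epsilon^2$.
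>
> In round $t$, define *noisy scores* by using $C_t(z)+W_z(t)$ in place of $C_t(z)$. A witness *passes* if its true score is positive and its noisy score is at least $3\theta/4$.
>
> Output the value $y$ of the first passing witness in a fixed order. If none passes, output $0$.

Let $\gamma=\min\{\beta,\delta\}/8$. We choose $\theta$ so that
$$\Pr[|W_z(t)|>\theta/8]\le\gamma/(8b\ell T^2). \tag{1}$$
The variance of $W_z(t)$ is at most $h\sigma^2=\tilde O(T/\theta\epsilon^2)$, so some $\theta=\tilde O(T^{1/3}/\epsilon^{2/3})$ suffices. Noise can be sampled on first use, and the algorithm then runs in polynomial time.

**Theorem 11.** Algorithm 2 is stateless and $(\epsilon,\delta)$-private, and has error $\lambda=\tilde O(T^{1/3}/\epsilon^{2/3})$.

*Proof.* The algorithm is stateless by construction. Fix a stream $U$ and a neighbor $U'$. Call a witness *relevant* if its trie node contains a point that is inserted in $U$. Only relevant witnesses ever have positive score on either stream, and they use at most $8b\ell T$ cuts. By (1), except with probability $\gamma$, their noisy scores are always within $\theta/4$ of their true scores. Call this the good event.

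For accuracy, note that every value is a $\lambda$-median when $|D_t|<2\lambda$. Otherwise, on the good event some witness passes by Lemma 10(2), and the output is a $\lambda$-median by Lemma 10(1).

For privacy, let $\mathcal A$ be the set of witnesses whose score reaches $\theta/2$ at some time, on either stream. Such a witness has score at least $\theta/4$ at the latest preceding multiple of $\lceil\theta/4\rceil$. All scores are zero at time $0$, and there are at most $4T/\theta$ other such times. Lemma 10(3) gives $|\mathcal A|\le8AT/\theta$, so $\mathcal A$ uses at most $m$ cuts.

Consider the idealized algorithm that outputs the value of the first witness in $\mathcal A$ with noisy score at least $3\theta/4$, or $0$ if there is none. It reads at most $m$ noisy sequences $C_t(z)+W_z(t)$. The increments of each $C_t(z)$ differ between $U$ and $U'$ by at most $1$ in total. By Lemma 3, the idealized algorithm is $(\epsilon,\delta/2)$-private for this pair.

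On the good event, a relevant witness with noisy score at least $3\theta/4$ has true score at least $\theta/2$. It therefore belongs to $\mathcal A$ and passes. So the two algorithms agree, and Lemma 5 applies. ∎

## 5 Popular Queries and Real-Valued Statistics

### 5.1 Ranks of Popular Queries

We now have both point records and query records. An answer to $\mathrm{Rank}_\kappa$ is a list of queries with estimated ranks. It is $\alpha$-accurate if every $q$ with $c_t(q)\ge\kappa$ is listed, with an estimate within $\alpha$ of $r_t(q)$. Our first step is to find these queries.

**Lemma 12.** There is $\kappa_0=\tilde O(1/\epsilon)$ such that, for $\kappa\ge\kappa_0$, a stateless $(\epsilon,\delta)$-private algorithm that reads only the query records outputs sets $R_t$ of present queries, with estimates $\hat c_t(q)$ for $q\in R_t$. Except with probability $\gamma=\min\{\beta,\delta\}/8$:

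- $R_t$ contains every $q$ with $c_t(q)\ge\kappa$, for every $t$;
- all estimates are within $\kappa/4$ of the true counts;
- $|\bigcup_tR_t|\le4T/\kappa$.

*Proof.* For each $q$, draw tree noise $Y_q$ with $\xi_B\sim\mathrm{Lap}(2h/\epsilon)$. Let $\hat c_t(q)=c_t(q)+Y_q(t)$ and
$$R_t=\{q:\ c_t(q)\ge1\text{ and }\hat c_t(q)>\kappa/2\}.$$
Set $\kappa_0=8h^2\epsilon^{-1}\ln(2T^2/\gamma)$. Except with probability $\gamma$, we have $|Y_q(t)|\le\kappa/4$ for all $t$ and all queries $q$ that occur in the stream. The first two claims follow. The third follows because every reported query has been inserted more than $\kappa/4$ times.

For privacy, fix $U$ and its neighbor $U'$. On the same event, the condition $c_t(q)\ge1$ can be replaced by the condition that $q$ occurs in $U$. The resulting algorithm is $\epsilon$-private by Lemma 3, since only one counter changes. Apply Lemma 5. ∎

**Theorem 13.** For $\kappa_0\le\kappa\le T$, the task $\mathrm{Rank}_\kappa$ has an $(\epsilon,\delta)$-private algorithm with error $\tilde O(1/\epsilon)$, and a stateless $(\epsilon,\delta)$-private algorithm with error $\tilde O(\sqrt{T/\kappa}/\epsilon)$. Both can also release the estimates $\hat c_t(q)$.

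*Proof.* Both algorithms run Lemma 12 and list the queries in $R_t$. The first estimates their ranks using Theorem 8, with $K=T^2$ and failure probability $\beta/2$. The second reports $r_t(q)+W_q(t)$. Here the $W_q$ are independent Gaussian tree noises, calibrated by Lemma 3 for $a=2$, $m=4T/\kappa$ and $(\epsilon,\delta/2)$-privacy. Accuracy follows from Theorem 8 for the first algorithm, and from a union bound over at most $T^2$ Gaussians for the second.

If neighboring streams differ in a query record, their point updates are identical. The output is then a post-processing of the output of Lemma 12.

If they differ in a point record, condition on the output of Lemma 12, which has the same distribution on both streams. The first algorithm is private by Theorem 8. Except with probability $\gamma$, the second reads at most $4T/\kappa$ counters, so Lemma 3 applies. ∎

### 5.2 Real-Valued Statistics

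**Corollary 14.** CappedRank has an $(\epsilon,\delta)$-private algorithm with error $\tilde O(1/\epsilon)$, and a stateless one with error $\tilde O(T^{1/3}/\epsilon^{2/3})$.

*Proof.* Run either algorithm of Theorem 13, with error $\alpha$ and rank estimates $\hat r_t$. Output the largest of $0$ and the numbers $\min\{\hat c_t(q),\hat r_t(q)\}$ for $q\in R_t$. An unlisted query contributes less than $\kappa$ to CappedRank, so the error is at most $\max\{\kappa,\alpha\}$.

Take $\kappa=\kappa_0$ for the first claim, and $\kappa=\max\{\kappa_0,T^{1/3}/\epsilon^{2/3}\}$ for the second. If $\kappa>T$, output $0$ instead. This also covers the case $T<1/\epsilon$. ∎

A statistic has *sensitivity one* if adding a record changes it by at most $1$. For such statistics there are two standard algorithms.

**Theorem 15** (Folklore; see [14]). Every statistic of sensitivity one has a stateless $(\epsilon,\delta)$-private algorithm with error $\tilde O(\sqrt T/\epsilon)$, and an $(\epsilon,\delta)$-private algorithm with error $\tilde O(T^{1/3}/\epsilon^{2/3})$.

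*Proof.* The sequence of $T$ true values has $\ell_2$ sensitivity at most $\sqrt T$, so independent Gaussian noise gives the first claim. Refreshing the answer only every $g$ rounds gives error $g+\tilde O(\sqrt{T/g}/\epsilon)$. Optimizing $g$ gives the second. ∎

**Remark 16.** The CappedCount function of [7] is $F=N/\sqrt{1+s}$, where $s$ is the number of points and $N\in[0,s]$ has sensitivity one. Adding a record changes $F$ by at most $1.5/\sqrt{1+s}$, and $F\le\sqrt s$. Hence $\max\{F,T^{1/4}\}$ has sensitivity at most $1.5\,T^{-1/4}$. By Theorem 15, CappedCount has a stateless algorithm with error $\tilde O(T^{1/4}/\epsilon)$. So the gaps below are polynomially larger than any gap that this function can exhibit.

## 6 Lower Bounds

All of our lower bounds rest on the following lemma. An *experiment* draws neighboring streams $U,U'$ and signs $s_1,\dots,s_k\in\{\pm1\}$, independently of the algorithm's coins. It also specifies how to compute bits $\chi_1,\dots,\chi_k\in\{0,1\}$ from the algorithm's output and the experiment's own randomness. Its *correlation* is $X=\sum_js_j\chi_j$.

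**Lemma 17.** Let an algorithm be $(\epsilon,\delta)$-private, with $\delta\le1/48n$. Suppose that there are numbers $p_j(r)$, for $j\in[k]$ and $0\le r\le n$, with $p_j(n)-p_j(0)\ge1/3$. Suppose also that for each $i\in[n]$ there is an experiment with these properties:

- **(a)** On $U$, we have $\mathbb E[s_j\chi_j]\ge\frac12\big(p_j(i)-p_j(i-1)\big)-\frac1{12n}$ for every $j$.
- **(b)** On $U'$, we have $\mathbb E X=0$ and $\mathbb E X^2\le k$.

Then $n\ge\sqrt k/(30\epsilon)$.

*Proof.* Summing (a) over $i$ and $j$ gives at least $k/6-k/12$. So some experiment has $\mathbb E_UX\ge k/12n$.

The positive and negative parts $X_+$ and $X_-$ lie in $[0,k]$. Applying privacy for each fixed value of the experiment's randomness gives
$$\mathbb E_UX_+\le e^\epsilon\,\mathbb E_{U'}X_++\delta k,\qquad \mathbb E_UX_-\ge e^{-\epsilon}\,\mathbb E_{U'}X_--\delta k .$$
By (b), $\mathbb E_{U'}X_+=\mathbb E_{U'}X_-\le\sqrt k/2$. Therefore
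$$\frac k{12n}\le\sinh(\epsilon)\sqrt k+2\delta k\le1.2\,\epsilon\sqrt k+\frac k{24n}.$$
Rearranging proves the claim. ∎

Property (b) holds whenever, on $U'$, each $s_j$ is uniform and independent of $(s_1,\dots,s_{j-1},\chi_1,\dots,\chi_j)$. The terms of $X$ are then martingale differences bounded by $1$. In this case we say that the signs are *unpredictable*.

For the rest of this section, assume that $\delta\le1/48T$. Each theorem asserts per-round error at least $n/2$, which is trivial if $n=0$. In each proof we suppose that the error is smaller and contradict Lemma 17. Streams are padded with $\bot$ as needed.

### 6.1 Medians and Capped Ranks

We keep one point in the dataset and surround it with new points that share longer and longer prefixes with it. Each phase asks, in effect, for its next bit.

**Theorem 18.** For $b$-bit values, every weakly retroactive $(\epsilon,\delta)$-private algorithm for the median or for CappedRank has per-round error at least $n/2$, where
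$$n=\left\lfloor\tfrac1{31}\min\left\{T,\ \frac{\sqrt b}{\epsilon},\ \frac{T^{1/3}}{\epsilon^{2/3}}\right\}\right\rfloor .$$

*Proof.* Let $k=\min\{b,\lfloor T/5n\rfloor\}$. Then $k\ge\min\{b,T/10n\}$, so $n<\sqrt k/(30\epsilon)$. Our streams have one initial update, followed by $k$ phases of $4n$ updates each. Let $t_j$ be the midpoint of phase $j$.

For a prefix $w\in\{0,1\}^{j-1}$, let $q_w$ be the largest value with prefix $w0$. Define a distribution $\mathcal H_{j,r}$ as follows. Draw $w$ uniformly. Then draw $r$ independent uniform points with prefix $w0$, and $n-r$ with prefix $w1$. For CappedRank, also include $n$ copies of the query $q_w$, so that the true value is $r$.

For the median, let $\chi_j=\mathbf 1[a_{t_j}\le q_w]$. For CappedRank, let $\chi_j=\mathbf 1[a_{t_j}\ge n/2]$. Let $p_j(r)$ be the probability that $\chi_j=1$ when $(w,D_{t_j})\sim\mathcal H_{j,r}$. This is well defined by weak retroactivity. A median with error below $n/2$ lies between the smallest and the largest point. So for both tasks, $p_j(n)\ge2/3$ and $p_j(0)\le1/3$.

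In experiment $i$, the stream $U$ begins by inserting a uniform point $x=x_1\cdots x_b$. In phase $j$, let $w=x_1\cdots x_{j-1}$. The first half of the phase inserts $i-1$ uniform points with prefix $w0$ and $n-i$ with prefix $w1$. For CappedRank it also inserts $n$ copies of $q_w$. The second half deletes all of these records. The stream $U'$ omits the insertion of $x$. Let $s_j=1$ if $x_j=0$, and $s_j=-1$ otherwise.

On $U$, the pair $(w,D_{t_j})$ has distribution $\mathcal H_{j,i}$ given $s_j=1$, and $\mathcal H_{j,i-1}$ given $s_j=-1$. This proves (a). On $U'$, the updates up to time $t_j$ depend on $x$ only through $x_1\cdots x_{j-1}$. So the signs are unpredictable, which proves (b). ∎

### 6.2 Popular Queries

The previous attack spends $\Theta(n)$ updates per phase moving the other points. Over a large enough domain, we can leave them in place.

**Theorem 19.** Consider weakly retroactive $(\epsilon,\delta)$-private algorithms for values in $\mathbb N$.

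1. For $1\le\kappa\le T/4$, the per-round error for $\mathrm{Rank}_\kappa$ is at least $n/2$, where $n=\big\lfloor\frac1{100}\min\{T,\sqrt{T/\kappa}/\epsilon\}\big\rfloor$.
2. The per-round error for CappedRank is at least $n/2$, where $n=\big\lfloor\frac1{31}\min\{T,T^{1/3}/\epsilon^{2/3}\}\big\rfloor$.

*Proof.* In part 2, set $\kappa=n$. In both parts, let $k=\lfloor T/4\kappa\rfloor\ge T/8\kappa$. Then $n<\sqrt k/(30\epsilon)$ and $n+2\kappa k\le T$. Let $t_j=n+(2j-1)\kappa$.

For a set $Z=\{z_0<\dots<z_n\}$ and $0\le r\le n$, consider the following insertion-only stream. It inserts the points of $Z\setminus\{z_r\}$ in increasing order at times $1,\dots,n$. It inserts $\kappa$ copies of the query $z_r$ in the $\kappa$ rounds ending at $t_j$. At time $t_j$, this query has rank $r$, and in part 2 the value of CappedRank is also $r$. Let $\chi_j$ indicate that the estimate of this number is present and is at least $n/2$. Let $P_j(Z,r)=\Pr[\chi_j=1]$.

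Color each $Z$ by the vector $(\lfloor12n\,P_j(Z,r)\rfloor)_{j,r}$. There are finitely many colors. By Ramsey's theorem, there is an infinite $H\subseteq\mathbb N$ whose $(n+1)$-subsets all have the same color. Fix one such subset $Z_0$, and let $p_j(r)=P_j(Z_0,r)$. Then $p_j(n)\ge2/3$ and $p_j(0)\le1/3$. Moreover, $|P_j(Z,r)-p_j(r)|\le1/12n$ for every $(n+1)$-subset $Z$ of $H$.

In experiment $i$, take the first $i-1$ elements of $H$ as points. Arrange the next $2^{k+1}-1$ elements in a complete binary search tree, and take the following $n-i$ elements as points. The last point $x$ is a uniformly random leaf of the tree. Let $q_1,\dots,q_k$ be the internal nodes on the path from the root to $x$. Let $s_j=1$ if $x<q_j$, and $s_j=-1$ otherwise.

The stream $U$ inserts the $n$ points in increasing order. For each $j$ in turn, it then inserts $\kappa$ copies of $q_j$ and deletes them. The stream $U'$ omits the insertion of $x$.

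On $U$, the query at time $t_j$ has rank $i$ if $s_j=1$, and rank $i-1$ otherwise. By weak retroactivity, the earlier queries do not affect the distribution of $\chi_j$. The choice of $H$ then gives (a). On $U'$, the queries $q_1,\dots,q_j$ are determined by $s_1,\dots,s_{j-1}$. So the signs are unpredictable, which gives (b). ∎

**Remark 20.** The finite Ramsey theorem shows that a sufficiently large finite domain suffices. Also, the proof only compares $U$ with the stream in which its deleted records were never inserted. So Theorem 19 holds even if answers may depend on the arrival times of the surviving records. Theorems 18 and 21 use weak retroactivity in full.

### 6.3 Statistics of Sensitivity One

Let $d=\lceil\log_2T\rceil$. There are $T$ *slots*. A record consists of a slot number together with either a *key* $(x,c)\in\mathbb F_2^d\times\mathbb F_2$ or a *probe* $u\in\mathbb F_2^d$. Let $\mathrm{Match}(D)$ be the number of slots that contain a key and a probe with $\langle x,u\rangle+c=1$. Each record belongs to one slot, so Match has sensitivity one.

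**Theorem 21.** Every weakly retroactive $(\epsilon,\delta)$-private algorithm for Match has per-round error at least $n/2$, where $n=\big\lfloor\frac1{100}\min\{T,\sqrt T/\epsilon\}\big\rfloor$.

*Proof.* Let $k=\lfloor T/4\rfloor$, so that $n<\sqrt k/(30\epsilon)$. Let $t_j=2n+2(j-1)$ and $\chi_j=\mathbf 1[a_{t_j}\ge n/2]$.

For $e\in\{0,1\}$, let $\mathcal G_e$ be the uniform distribution on key–probe pairs with $\langle x,u\rangle+c=e$. Let $p_j(r)$ be the probability that $\chi_j=1$ when, at time $t_j$, slots $1,\dots,r$ hold independent draws from $\mathcal G_1$ and slots $r+1,\dots,n$ hold independent draws from $\mathcal G_0$. The true value is $r$, so $p_j(n)-p_j(0)\ge1/3$.

In experiment $i$, the stream $U$ fills slots $1,\dots,i-1$ from $\mathcal G_1$ and slots $i+1,\dots,n$ from $\mathcal G_0$. It inserts a uniform key $(x,c)$ into slot $i$. Fix distinct vectors $v_1,\dots,v_k$, draw a uniform vector $v$, and let $u_j=v+v_j$. For each $j$, the stream inserts the probe $u_j$ into slot $i$ at time $t_j$ and deletes it in the next round. The stream $U'$ omits the key $(x,c)$. Let $s_j=1$ if $\langle x,u_j\rangle+c=1$, and $s_j=-1$ otherwise.

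On $U$, slot $i$ at time $t_j$ has distribution $\mathcal G_1$ given $s_j=1$, and $\mathcal G_0$ given $s_j=-1$. This proves (a).

On $U'$, condition on the stream and on the algorithm's output. The key $(x,c)$ is still uniform, and the probes are distinct, so the signs are uniform and pairwise independent. Hence $\mathbb EX=0$ and $\mathbb EX^2=\mathbb E\sum_j\chi_j^2\le k$. This proves (b). ∎

## 7 Discussion

We have determined the optimal retroactive error, up to logarithmic factors, for medians of long integers, for ranks of popular queries, and for the worst statistic of sensitivity one. In each case, retroactivity costs a polynomial factor beyond privacy.

For real-valued statistics, the largest possible factor remains open. Suppose that a statistic can be tracked privately with error $\alpha$ and failure probability $1/10$. Then its sensitivity on datasets of size at most $T$ is at most $2\alpha$, since otherwise one answer would distinguish two neighboring streams. Theorem 15 therefore gives a stateless algorithm with error $\tilde O(\alpha\sqrt T/\epsilon)$. So for constant $\epsilon$, the largest factor lies between $T^{1/3}$ and $\sqrt T$, up to logarithms, and we do not know which end is correct.

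It would also be interesting to find a task on short records with polylogarithmic private error and retroactive error $\sqrt T$.
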